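# Sharp Benford laws for the characteristic polynomial of the circular β-ensemble

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bradinoff and Duits proved that the modulus of the CβE characteristic polynomial at one point obeys Benford's law in base $b$, with error $o((\log N)^{-3/2+\varepsilon})$. We show that the true error has order $N^{-\kappa}$, where $\kappa=2\pi^2/(\beta\log^2b)$, and we compute its leading term. At any fixed number of points with minimal distance $\delta$, the total variation distance to independent Benford laws has exact order $N^{-\kappa}+(1+N\delta)^{-2\kappa}$, uniformly in $N$ and in the points. We also prove Benford's law for a single sample of the polynomial, with the exact order of the error. This order changes at $\beta=4\pi^2/\log^2 b$.

## 1. Introduction

Fix $\beta>0$ and an integer base $b\ge2$. Let $\vartheta_1,\dots,\vartheta_N\in[0,2\pi)$ have density proportional to $\prod_{j<k}|e^{i\vartheta_j}-e^{i\vartheta_k}|^\beta$, and put
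$$D_N(\theta)=\prod_{j=1}^N(e^{i\theta}-e^{i\vartheta_j}),\qquad Y_N(\theta)=\log_b|D_N(\theta)| \bmod 1\ \in\ \mathbb T=\mathbb R/\mathbb Z .$$
The variable $Y_N(\theta)$ encodes all the significant digits $d_1,d_2,\dots$ of $|D_N(\theta)|$. Benford's law corresponds to the uniform law on $\mathbb T$.

### Previous results

Benford's law for $\beta=2$ was first stated by Kontorovich and Miller [KM]. Bradinoff and Duits [BD, Theorems 1.1 and 1.2] proved that, for all $\beta>0$ and $\varepsilon>0$,
$$\mathbb P(d_1=k_1,\dots,d_\ell=k_\ell)=\log_b(1+1/n)+o\big((\log N)^{-3/2+\varepsilon}\big),\qquad n=\sum_{j=1}^{\ell}k_jb^{\ell-j}.\tag{1}$$
For positions $m_1<\dots<m_L$ tending to infinity they proved
$$\mathbb P(d_{m_1}=k_1,\dots,d_{m_L}=k_L)=b^{-L}+O\big((\log N)^{-3/2+\varepsilon}+b^{-m_1}\big).\tag{2}$$
To my knowledge these are the best previous results on the digits. Their logarithmic rate is inherited from a central limit theorem for $\log|D_N(\theta)|$.

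More is known about moments.

- One-point moment asymptotics are in [KS, DHR].
- For $\beta=2$, joint moments with fixed complex exponents are covered by Toeplitz determinant asymptotics [DIK, CK].
- For general $\beta$, Assiotis and Najnudel [AN] bound joint moments with nonnegative exponents. Chhaibi, Méliot, Najnudel and Nikeghbali [CMNN] prove the Fisher–Hartwig formula for real exponents greater than $-1$, with local continuation to complex exponents.

Joint digit laws in total variation require purely imaginary exponents of unbounded size, where the moments are small only because of cancellation.

### New results

Write $e(y)=e^{2\pi iy}$ and
$$\tau=\frac{2\pi}{\log b},\qquad \kappa=\frac{\tau^2}{2\beta},\qquad \phi_k(t)=\frac{\Gamma(1+\frac{\beta k}2)\,\Gamma(1+\frac{\beta k}2+it)}{\Gamma(1+\frac{\beta k}2+\frac{it}2)^2},\qquad c_N=\prod_{k=0}^{N-1}\phi_k(\tau).$$
As recalled in Section 2,
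$$c_N=c_\infty N^{-\kappa}\big(1+O(1/N)\big),\qquad c_\infty=\phi_0(\tau)\prod_{k\ge1}\phi_k(\tau)(1+1/k)^\kappa\ne0 .\tag{3}$$

**Theorem 1 (one point).** For $N\ge8$, the variable $Y_N(\theta)$ has a density
$$\rho_N(y)=1+2\operatorname{Re}\big(c_Ne(-y)\big)+O(N^{-4\kappa}),$$
where the error is measured in $C^2(\mathbb T)$. The following hold, with constants depending only on $\beta$ and $b$.

(a) $d_{TV}(Y_N(\theta),\mathrm{Unif}(\mathbb T))=\frac2\pi|c_N|+O(N^{-4\kappa})$.

(b) For every $\ell$ and every string of leading digits, with $n$ as in (1),
$$\mathbb P(d_1=k_1,\dots,d_\ell=k_\ell)=\log_b\Big(1+\frac1n\Big)+\frac1\pi\operatorname{Im}\Big[c_N\big(n^{-i\tau}-(n+1)^{-i\tau}\big)\Big]+O\Big(\frac{N^{-4\kappa}}n\Big).$$

(c) For every $L$ and all $2\le m_1<\dots<m_L$,
$$\mathbb P(d_{m_1}=k_1,\dots,d_{m_L}=k_L)=b^{-L}\Big[1+\frac{(b-1)\rho_N(0)}{\log b}\sum_{l=1}^L\Big(\frac{b-1}2-k_l\Big)b^{-m_l}+O(b^{-2m_1})\Big].$$

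Thus the error in (1) is $O(N^{-\kappa})$, and this exponent is optimal. For $\beta=2$ and $b=10$ we have $\kappa\approx1.86$. The logarithmic term in (2) can be deleted.

The main result is the following. The symbol $\asymp$ denotes upper and lower bounds up to positive constants.

**Theorem 2 (several points).** Let $p\ge2$. Let $z_j=e^{i\theta_j}$, $1\le j\le p$, be distinct, and put $\delta=\min_{j\ne l}|z_j-z_l|$. For all $N\ge1$,
$$d_{TV}\Big(\big(Y_N(\theta_1),\dots,Y_N(\theta_p)\big),\ \mathrm{Unif}(\mathbb T^p)\Big)\ \asymp\ N^{-\kappa}+(1+N\delta)^{-2\kappa},$$
with constants depending only on $\beta,b,p$.

In particular, the digit sequences at $N$-dependent points converge in total variation to independent Benford sequences if and only if $N\delta\to\infty$. The one-point rate persists down to $\delta\asymp N^{-1/2}$.

The last result concerns a single sample. For a Borel set $I\subset\mathbb T$, let
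$$\nu_N(I)=\frac1{2\pi}\big|\{\theta\in[0,2\pi):Y_N(\theta)\in I\}\big|.$$
For $I=[\log_bk,\log_b(k+1))$, this is the fraction of the circle on which the first digit is $k$.

**Theorem 3 (one sample).** For $N\ge2$,
$$\sup_I\ \mathbb E\big(\nu_N(I)-|I|\big)^2\ \asymp\ \begin{cases}N^{-1},&\beta<\tau^2,\\ N^{-1}\log N,&\beta=\tau^2,\\ N^{-2\kappa},&\beta>\tau^2.\end{cases}$$
If $\beta>\tau^2$, then for every $I$,
$$N^\kappa\big(\nu_N(I)-|I|\big)\longrightarrow 2\operatorname{Re}\Big(c_\infty Z\int_Ie(-y)\,dy\Big)$$
in distribution, and in $L^2$ under the coupling of Section 2. Here $Z$ is the total mass of the imaginary Gaussian multiplicative chaos defined in Section 7.

For $\beta\le\tau^2$ we obtain the order of the fluctuations but not their limit law.

### Method and credit

Theorem 1 is a short application of the classical Fourier approach to Benford's law (see, e.g., [MN]) to the known one-point formula. Theorems 2 and 3 need three further ingredients.

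1. An iterated summation by parts bounds joint imaginary moments, with polynomial dependence on the exponents (Section 3). A single such correction is standard for Prüfer phases; see [K, CMNN].
2. An integration by parts in the style of Malliavin calculus removes the very high frequencies (Section 4).
3. The variable $\log|D_N(\theta)/D_N(\theta')|$ turns out to be exactly a mixture of centred Gaussians. This gives the matching lower bounds (Section 6).

The threshold in Theorem 3 is the known threshold for imaginary chaos [LRV]. Junnila, Saksman and Webb [JSW] related imaginary chaos to periodic functions of Gaussian fields and to the case $\beta=2$.

Constants $C,c>0$ may depend on $\beta,b,p$ and on fixed auxiliary parameters. Unless indicated, they do not depend on $N$, $k$ or the points.

## 2. The recursion, and the proof of Theorem 1

We use the Killip–Nenciu representation [KN], in the form given in [LN, §§1.1–1.2] with indices shifted by one.

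Let $\alpha_1,\alpha_2,\dots$ and $\eta$ be independent. The variable $\eta$ is uniform on the unit circle, and $\alpha_k$ has density proportional to $(1-|\alpha|^2)^{\beta k/2-1}$ on the unit disc. For $|z|=1$ define
$$P_1=1,\qquad B_k(z)=z^k\,\overline{P_k(z)}/P_k(z),\qquad P_{k+1}(z)=P_k(z)\big(1-\alpha_kB_k(z)\big).$$
The $P_k$ are polynomials without zeros in the closed disc. We take $\log P_k=\sum_{l<k}\log(1-\alpha_lB_l)$, with principal branches. Jointly in $\theta$, we may realise
$$|D_N(\theta)|=|P_N(e^{i\theta})|\,|1-\eta B_N(e^{i\theta})|.\tag{4}$$
The Prüfer phase $k\theta-2\operatorname{Im}\log P_k(e^{i\theta})$ is an argument of $B_k(e^{i\theta})$, and it is increasing in $\theta$.

From the density of $\alpha_k$,
$$\mathbb E|\alpha_k|^2=\frac2{\beta k}+O(k^{-2}),\qquad \mathbb E|\alpha_k|^{2r}\le C_rk^{-r}.$$
Gauss's hypergeometric sum gives $\mathbb E|1-\alpha_k|^{it}=\phi_k(t)$ and $\mathbb E|1-\eta|^{it}=\phi_0(t)$. By rotation invariance we recover the known formula (see [BD, §2])
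$$\mathbb E\,e(hY_N(\theta))=\prod_{k=0}^{N-1}\phi_k(\tau h),\qquad h\in\mathbb Z.\tag{5}$$

The functions $\phi_k$ do not vanish on $\mathbb R$. By Stirling's formula, $\phi_k(t)=1-t^2/(2\beta k)+O(k^{-2})$ for fixed $t$, which gives (3). Stirling's formula also gives $\phi_k(t)=O(|t|^{-1/2})$ for fixed $k$.

Moreover, $|\phi_k(t)|$ is nonincreasing in $|t|$. To see this, put $a=\beta k/2$ and
$$G_x(y)=\Big|\frac{\Gamma(x+iy)}{\Gamma(x)}\Big|^2=\prod_{j\ge0}\Big(1+\frac{y^2}{(x+j)^2}\Big)^{-1}.$$
The duplication formula gives $|\phi_k(2y)|^2=G_{(1+a)/2}(y)\,G_{1+a/2}(y)/G_{1+a}(y)^2$. The product shows that $G_x/G_{x'}$ is nonincreasing in $|y|$ whenever $x\le x'$.

**Proof of Theorem 1.** For $|h|\ge2$, the modulus of (5) is at most
$$\prod_{k=0}^7|\phi_k(\tau h)|\ \prod_{k=8}^{N-1}|\phi_k(2\tau)|\le Ch^{-4}N^{-4\kappa}.$$
Summing the Fourier series gives the expansion of $\rho_N$ in $C^2$. Part (a) follows from $\int_0^1|\cos2\pi y|\,dy=2/\pi$. Part (b) follows by integrating over $[\log_bn,\log_b(n+1))$.

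For (c), the significand $x\in[1,b)$ has density $f(x)=\rho_N(\log_bx)/(x\log b)$, which is bounded in $C^2$ uniformly in $N$. Put $w=b^{2-m_1}$ and $x_j=1+jw$ for $0\le j<(b-1)/w$. For $u\in[0,1)$, Taylor's formula gives
$$wf(x_j+wu)=\int_{x_j}^{x_j+w}f+w(u-\tfrac12)\big(f(x_j+w)-f(x_j)\big)+O(w^3).$$
Summing over $j$, the fractional part $u$ of $x/w$ has density
$$1-w(u-\tfrac12)\frac{(b-1)\rho_N(0)}{b\log b}+O(w^2).$$
We have $u=\sum_{m\ge m_1}d_mb^{m_1-1-m}$. The event in (c) is therefore a set of values of $u$ of measure $b^{-L}$, on which $u-\frac12$ has average $\sum_l(k_l-\frac{b-1}2)b^{m_1-1-m_l}$. Integrating over this set gives (c). ∎

## 3. Joint imaginary moments

Fix $z_1,\dots,z_p$ and $\delta\in(0,2]$ as in Theorem 2. For $h,m\in\mathbb Z^p$ define
$$v_k(h,m)=\mathbb E\prod_{j=1}^p|P_k(z_j)|^{i\tau h_j}\Big(\overline{P_k(z_j)}/P_k(z_j)\Big)^{m_j},$$
so that $|v_k|\le1$. With Euclidean norms, put
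$$T=1+|h|+|m|,\qquad \lambda=\kappa|h|^2+\frac2\beta|m|^2,\qquad u_k=u_k(h,m)=\frac{T^4}{k\delta}.$$
Let $\varepsilon_0=\min(1/2,\,2/\beta)$.

**Proposition 4.**

(a) For every $\sigma\in\frac12\mathbb N$ there are $H,C$ such that $|v_k(h,m)|\le Cu_k^\sigma$ for all $k$ and all $(h,m)$ with $T>H$.

(b) For fixed $(h,m)$ we have $|v_k(h,m)|\le C_{h,m}(1+k\delta)^{-\kappa|h|^2}$. If $m\ne0$, then $\kappa|h|^2$ can be replaced by $\kappa|h|^2+\varepsilon_0$.

The proof iterates the following lemma.

**Lemma 5.** Let $0\le\sigma\le\sigma'\le\sigma+\frac12$, and let $(h,m)$ satisfy $\lambda\ge\sigma'$. Suppose that
$$|v_k(h,m')|\le C_0\,u_k(h,m')^\sigma\qquad\text{for all }k\ge1\text{ and all }|m'-m|\le2\sigma+6 .$$
Then $|v_k(h,m)|\le C_1u_k^{\sigma'}$ for all $k\ge1$. The constant $C_1$ depends on $\sigma$ and $C_0$, but not on $(h,m)$.

*Proof.* We drop $h$ from the notation. The values of $T$ at all the $m'$ above are comparable, so we use $T$ and $u_k$ for their values at $m$.

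Let $k_0=\lceil(2+2\kappa+4/\beta)T^4/\delta\rceil$. For $k\le k_0$ we have $u_k\ge c$, and the claim is trivial. For $k\ge k_0$ we have
$$u_k\le1,\qquad \lambda\le k,\qquad T^2/k\le\min(1,2u_k).$$

*Step 1: a recursion.* Put $a_j=i\tau h_j/2-m_j$, $a_j'=i\tau h_j/2+m_j$ and $\omega_j=B_k(z_j)$. Passing from $k$ to $k+1$ multiplies the product defining $v_k(m)$ by $F(\alpha_k)$, where
$$F(\alpha)=\prod_j(1-\alpha\omega_j)^{a_j}(1-\bar\alpha\bar\omega_j)^{a'_j},\qquad |F|=1.$$
Let $Q=\lceil\sigma\rceil+2$. The Taylor polynomial of $F$ of degree $2Q-1$ in $(\alpha,\bar\alpha)$ differs from $F$ by at most $CT^{2Q}|\alpha|^{2Q}$ on the whole disc. For $|\alpha|\le\frac12$, this holds because the derivatives of order $2Q$ are $O(T^{2Q})$. For $|\alpha|>\frac12$, it holds because both $F$ and the polynomial are $O(T^{2Q})$.

After averaging over $\alpha_k$, only the monomials $|\alpha|^{2r}$ with $r<Q$ survive. The coefficient of $|\alpha|^{2r}$ is a combination of products $\prod_j\omega_j^{n_j}$ with $|n|\le2r$, with coefficients $O(T^{2r})$. Inserting such a product into the expectation turns $v_k(m)$ into $v_k(m+n)\prod_jz_j^{kn_j}$.

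By the hypothesis, the terms with $2\le r<Q$ contribute $O(T^4k^{-2}u_k^\sigma)$. The Taylor remainder contributes $O((T^2/k)^Q)$, which obeys the same bound. The coefficient of $|\alpha|^2$ is $\sum_{j,l}a_ja_l'\omega_j\bar\omega_l$, and $\frac2\beta\sum_ja_ja_j'=-\lambda$.

Write $\zeta_{jl}=z_j\bar z_l$ and $m^{jl}=m+\mathbf e_j-\mathbf e_l$, where the $\mathbf e_j$ are the coordinate vectors. We have shown that
$$v_{k+1}(m)=\Big(1-\frac\lambda k\Big)v_k(m)+\frac2{\beta k}\sum_{j\ne l}a_ja'_l\,\zeta_{jl}^k\,v_k(m^{jl})+O(T^4k^{-2}u_k^\sigma).\tag{6}$$
The same expansion at $m^{jl}$ gives
$$|v_{k+1}(m^{jl})-v_k(m^{jl})|\le CT^2k^{-1}u_k^\sigma.\tag{7}$$

*Step 2: removing the oscillating term.* Define
$$g_k=\frac2{\beta k}\sum_{j\ne l}a_ja'_l\,\frac{\zeta_{jl}^k}{\zeta_{jl}-1}\,v_k(m^{jl}).$$
Since $|\zeta_{jl}-1|\ge\delta$ and $\lambda\le CT^2$, we have $(1+\lambda)|g_k|\le Cu_k^{\sigma+1}$. By (7), the difference $g_{k+1}-g_k$ equals the middle term of (6) up to $O(u_k^{\sigma+1}/k)$. Hence $w_k=v_k(m)-g_k$ satisfies
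$$w_{k+1}=(1-\lambda/k)\,w_k+O(u_k^{\sigma+1}/k).$$
Now $0\le1-\lambda/k\le1-\sigma'/k\le(u_{k+1}/u_k)^{\sigma'}$. Therefore
$$\frac{|w_{k+1}|}{u_{k+1}^{\sigma'}}\le\frac{|w_k|}{u_k^{\sigma'}}+C\,\frac{u_k^{1/2}}k .$$
The ratio is bounded at $k=k_0$, and $\sum_{k\ge k_0}u_k^{1/2}/k\le C$. Thus $|w_k|\le Cu_k^{\sigma'}$. Adding the bound on $g_k$ finishes the proof. ∎

*Proof of Proposition 4.* The bound with $\sigma=0$ holds for all $(h,m)$.

For (a), raise $\sigma$ in steps of $\frac12$. At each step increase $H$ by at least $2\sigma+6$, and by enough that $T>H$ implies $\lambda\ge\sigma+\frac12$.

For (b), fix $h$. Since $\lambda\ge\kappa|h|^2$ for every $m$, finitely many steps give the exponent $\kappa|h|^2$ for all $m$ simultaneously. If $m\ne0$, then $\lambda\ge\kappa|h|^2+\varepsilon_0$, and one more step applies. Combining with $|v_k|\le1$ replaces $k\delta$ by $1+k\delta$. ∎

## 4. High frequencies

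Put $R=N\delta$. At $k=N$, Proposition 4(a) says nothing once $T^4>R$. The next result covers that range.

**Proposition 6.** For every integer $A\ge1$ there are $R_0,C$ with the following property. If $R\ge R_0$, there is a function $\chi$ of $\alpha_1,\dots,\alpha_{N-1}$, with values in $[0,1]$, such that $\mathbb E(1-\chi)\le CR^{-A}$ and
$$\Big|\mathbb E\Big[\chi\exp\Big(i\operatorname{Re}\sum_j\xi_j\log P_N(z_j)\Big)\Big]\Big|\le C\Big(\frac{R^{1/16}}{|\xi|}\Big)^A\qquad\text{for all }\xi\in\mathbb C^p\setminus\{0\}.$$

*Proof.* Let $K=\lceil NR^{-1/16}\rceil$, $n=N-K$ and $\epsilon=(K/N)^{1/2}$. Since $N\ge R/2$, for large $R_0$ we have
$$n\ge N/2,\qquad \epsilon\asymp R^{-1/32},\qquad (K\delta)^{-1}\le\epsilon .$$
We condition on $\alpha_1,\dots,\alpha_{n-1}$. All estimates are uniform in these variables, and $\|\cdot\|_q$ denotes the conditional $L^q$ norm.

Only finitely many exponents $q\ge2$ and orders of differentiation are used, depending on $A$. We take $R_0$ large enough for all of them. For $n\le k<N$ we then have
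$$\|\alpha_k\|_q\le CN^{-1/2},\qquad \|(1-|\alpha_k|)^{-1}\|_q\le C .$$

Put $\omega_{jk}=z_j^{k-n}B_n(z_j)$, which is now deterministic, and $\Lambda_{jk}=\log P_k(z_j)-\log P_n(z_j)$. The recursion reads
$$\Lambda_{j,k+1}=\Lambda_{jk}+G_{jk}(\alpha_k,\operatorname{Im}\Lambda_{jk}),\qquad G_{jk}(\alpha,y)=\log(1-\alpha\omega_{jk}e^{-2iy}).$$
For $a+s\ge1$ we have $|\partial_\alpha^a\partial_y^sG_{jk}|\le C(1-|\alpha|)^{-a-s}$. For $s\ge0$ and each real $y$, the variable $\partial_y^sG_{jk}(\alpha_k,y)$ has mean zero by rotation invariance. Its $L^q$ norm is $O(N^{-1/2})$, uniformly in $y$.

For martingale differences $M_k$, Burkholder's inequality gives $\|\sum M_k\|_q\le C(\sum\|M_k\|_q^2)^{1/2}$. In particular,
$$\|\Lambda_{jk}\|_q\le C\epsilon.\tag{8}$$

*Step 1: derivative bounds.* For $x\in\mathbb C^p$, let $\partial_x$ be the real directional derivative in the variables $(\alpha_k)_{n\le k<N}$ along the vector
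$$\Delta_k=-\frac1K\sum_l\bar x_l\,\bar\omega_{lk}.$$
It is real-linear in $x$. Take $|x|=1$ and write $\partial=\partial_x$, so that $|\Delta_k|\le C/K$. We claim that
$$\|\partial^r\Lambda_{jk}\|_q\le C\qquad(r\ge1,\ n\le k\le N).\tag{9}$$

By the chain rule, $\partial^r\Lambda_{j,k+1}-\partial^r\Lambda_{jk}$ is a sum of boundedly many terms
$$\Delta_k^a\,(\partial_\alpha^a\partial_y^sG_{jk})\prod_{l=1}^s\partial^{r_l}\operatorname{Im}\Lambda_{jk},\qquad a+r_1+\dots+r_s=r,\quad r_l\ge1.\tag{10}$$
Induction on $k$ first gives the crude bound
$$|\partial^r\Lambda_{jk}|\le C_{N,r}\prod_{n\le l<k}(1-|\alpha_l|)^{-r}.\tag{11}$$
Hence $X=\max_{j,k}\|\partial^r\Lambda_{jk}\|_q$ is finite.

Now induct on $r$. The terms of (10) with $a\ge1$ involve only lower derivatives, so they have norm $O(1/K)$ by Hölder's inequality. The terms with $a=0$ are martingale differences, because the derivatives of $\Lambda_{jk}$ depend only on $\alpha_n,\dots,\alpha_{k-1}$. Integrating over $\alpha_k$ first shows that their norms are at most $CN^{-1/2}(X+1)$.

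Summing over $k$ gives $X\le C+C\epsilon(X+1)$. This proves (9) once $\epsilon$ is small. By polarisation, (9) and (11) also hold for mixed derivatives in different unit directions.

*Step 2: the cutoff.* For $r=1$, the martingale terms in (10) sum to $O(\epsilon)$ in $L^q$. By (8), we have $\partial_\alpha G_{jk}(\alpha_k,\operatorname{Im}\Lambda_{jk})=-\omega_{jk}+O(\epsilon)$ in $L^q$. For $j\neq l$, the geometric sum $\sum_k\omega_{jk}\bar\omega_{lk}$ has modulus at most $2/\delta$. Therefore
$$\partial_x\Lambda_{jN}=\frac1K\sum_{k=n}^{N-1}\sum_l\omega_{jk}\bar\omega_{lk}\bar x_l+O(\epsilon)=\bar x_j+O(\epsilon)\qquad\text{in }L^q .$$

Let $W=\sum_x\sum_j|\partial_x\Lambda_{jN}-\bar x_j|^2$, where $x$ runs over a real orthonormal basis of $\mathbb C^p$. Set $\chi=\chi_0(W)$, where $\chi_0$ is a fixed smooth function with values in $[0,1]$, equal to $1$ on $[0,\frac18]$ and to $0$ on $[\frac14,\infty)$. Markov's inequality gives
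$$\mathbb E(1-\chi)\le C\epsilon^{32A}\le CR^{-A}.$$

*Step 3: integration by parts.* Given $\xi$, take $x=\xi/|\xi|$ and $F=\operatorname{Re}\sum_jx_j\Lambda_{jN}$. On the support of $\chi$ we have $|\partial F-1|\le\sqrt W\le\frac12$.

Let $\varrho$ be the joint density of $(\alpha_k)_{n\le k<N}$, and put
$$S=\partial\log\varrho=-\sum_{k=n}^{N-1}(\beta k-2)\frac{\operatorname{Re}(\bar\alpha_k\Delta_k)}{1-|\alpha_k|^2}.$$
The summands are independent and centred, with norms $O(\sqrt N/K)$. Hence $\|S\|_q\le C/\epsilon$. For $r\ge1$, the triangle inequality gives $\|\partial^rS\|_q\le CNK^{-r}\le C\epsilon^{-2}$.

Define $\mathcal Dg=(\partial+S)(g/\partial F)$. Integrating by parts $A$ times yields
$$\mathbb E\big[\chi e^{i|\xi|F}\big]=(i/|\xi|)^A\,\mathbb E\big[(\mathcal D^A\chi)\,e^{i|\xi|F}\big].$$
There are no boundary terms. Indeed, $\varrho$ vanishes to order at least $\beta N/4-1$ at $|\alpha_k|=1$, while by (11) the other factors blow up only to an order depending on $A$.

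The function $\mathcal D^A\chi$ is a sum of boundedly many products. Each contains at most $A$ factors $\partial^rS$ with $r\ge0$. Its other factors are $\chi$ or a derivative of $\chi$, derivatives of $F$, and powers of $1/\partial F$. On the support of $\chi$ these are bounded in $L^q$, by (9).

Thus $\mathbb E|\mathcal D^A\chi|\le C\epsilon^{-2A}\le CR^{A/16}$. The remaining factor $\exp(i\operatorname{Re}\sum_j\xi_j\log P_n(z_j))$ has modulus one and is fixed by the conditioning. Removing the conditioning completes the proof. ∎

## 5. The upper bound in Theorem 2

Define
$$V_N(\theta)=\Big(\log_b|P_N(e^{i\theta})|,\ \tfrac1{2\pi}\arg\big(\eta B_N(e^{i\theta})\big)\Big)\in\mathbb T^2,\qquad \Pi(y,s)=y+\log_b|1-e(s)|\in\mathbb T.$$
By (4), $Y_N(\theta)=\Pi(V_N(\theta))$.

Let $\mu$ be the law of $(V_N(\theta_j))_{j\le p}$ on $\mathbb T^{2p}$. For measures and for functions respectively, write
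$$\mu[h,m]=\int e(h\cdot y+m\cdot s)\,d\mu,\qquad \hat g(h,m)=\int g\,e(-h\cdot y-m\cdot s)\,dy\,ds.$$
Averaging over $\eta$ gives
$$\mu[h,m]=\mathbf 1_{\{\sum_j m_j=0\}}\;v_N(h,m)\prod_jz_j^{Nm_j}.\tag{12}$$

**Proposition 7.** For every integer $A\ge1$ there are $H,C$ such that every bounded measurable $g$ satisfies
$$\Big|\int g\,d\mu-\sum_{T(h,m)\le H}\hat g(h,m)\,\mu[h,m]\Big|\le C\|g\|_\infty(1+R)^{-A}.$$

*Proof.* Let $A'=16A+4p$, and take $H\ge1$ from Proposition 4(a) with $\sigma=2A'$. The claim is trivial for bounded $R$, so assume that $R$ is large.

Take $\chi$ from Proposition 6 with $A'$ in place of $A$. Let $\mu'$ be the law of $(V_N(\theta_j))_j$ weighted by $\chi$. Then $\mu-\mu'$ is a positive measure of mass $O(R^{-A'})$.

If $H<T\le R^{1/8}$, then $u_N\le R^{-1/2}$, and so $|\mu'[h,m]|\le CR^{-A'}$. There are $O(R^{p/4})$ such frequencies.

If $T>R^{1/8}$, apply Proposition 6 with $\xi_j=\tau h_j+2im_j$. Since $|\xi|\ge cT$ and $\chi$ does not depend on $\eta$,
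$$|\mu'[h,m]|\le C(R^{1/16}/T)^{A'}\le CT^{-A'/2}.$$

Adding the two ranges gives $\sum_{T>H}|\mu'[h,m]|\le CR^{-A}$. So $\mu'$ has a density that is uniformly within $CR^{-A}$ of its Fourier sum over $T\le H$. Replacing $\mu'$ by $\mu$, in the integral and in these finitely many coefficients, costs $O(\|g\|_\infty R^{-A'})$. ∎

Now let $I\subset\mathbb T^p$ be a Borel set, and put
$$f=\mathbf 1_I-|I|,\qquad g=f\big(\Pi(y_1,s_1),\dots,\Pi(y_p,s_p)\big).$$
Integrating first over $y$ gives
$$\hat g(h,m)=\hat f(h)\prod_j\int_0^1|1-e(s)|^{i\tau h_j}e(-m_js)\,ds.\tag{13}$$
Apply Proposition 7 with $A\ge2\kappa$. The finitely many terms are of three kinds.

- If $h=0$, the term vanishes because $\hat f(0)=0$.
- If $h=\pm\mathbf e_j$, then (13) forces $m_l=0$ for $l\ne j$, and (12) then forces $m=0$. We have $|\mu[h,0]|=|c_N/\phi_0(\tau)|\le CN^{-\kappa}$.
- If $|h|^2\ge2$, the term is $O((1+R)^{-2\kappa})$ by Proposition 4(b).

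These bounds are uniform in $I$. This proves the upper bound in Theorem 2.

## 6. A Gaussian mixture, and the lower bound in Theorem 2

**Proposition 8.** Let $z=e^{i\theta}$ and $z'=e^{i\theta'}$ be distinct, and put $\delta=|z-z'|$. The law of $X=\log|D_N(\theta)/D_N(\theta')|$ is a mixture of centred Gaussian laws, and
$$\mathbb EX^2\le\frac2\beta\log(1+N\delta)+C.$$
Consequently,
$$\mathbb E\,e\big(Y_N(\theta)-Y_N(\theta')\big)\ge c\,(1+N\delta)^{-2\kappa}.\tag{14}$$

*Proof.* In this proof $\alpha_N$ stands for $\eta$. For $1\le k\le N$ put
$$r_k=\frac{B_k(z)}{B_k(z')},\qquad U_k=\frac{1-\alpha_kB_k(z)}{1-\alpha_kB_k(z')}=e^{x_k+i\gamma_k},$$
with $x_k\in\mathbb R$ and $\gamma_k\in\mathbb R/2\pi\mathbb Z$. Then
$$X=\sum_{k=1}^Nx_k,\qquad r_{k+1}=(z/z')\,r_k\,e^{-2i\gamma_k}\quad(k<N).$$
The variable $\alpha=\alpha_kB_k(z')$ has the law of $\alpha_k$ and is independent of the past. Since $U_k=(1-\alpha r_k)/(1-\alpha)$, the law of $U_k$ given the past depends only on $r_k$.

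As $r_k$ is a function of $\gamma_1,\dots,\gamma_{k-1}$, the joint law of all the $(\gamma_k,x_k)$ factors as
$$\prod_k\mathbb P(d\gamma_k\mid r_k)\,\mathbb P(dx_k\mid r_k,\gamma_k).$$
So the $x_k$ are independent given all the $\gamma_k$. It suffices to show that each law $\mathbb P(dx_k\mid r_k,\gamma_k)$ is a mixture of centred Gaussians.

*The conditional law.* If $r_k=1$, then $x_k=0$. Otherwise write $r_k=r=e^{i\psi}$ and $U=e^{x+i\gamma}$. Inverting gives $\alpha=(1-U)/(r-U)$. We have
$$\Big|\frac{d\alpha}{dU}\Big|=\frac{|1-r|}{|r-U|^2},\qquad |r-U|^2=2e^x\big(\cosh x-\cos(\gamma-\psi)\big),$$
and therefore
$$1-|\alpha|^2=\frac{\cos\gamma-\cos(\gamma-\psi)}{\cosh x-\cos(\gamma-\psi)},\qquad d^2\alpha=\frac{|1-r|^2\,dx\,d\gamma}{4(\cosh x-\cos(\gamma-\psi))^2}.$$
The condition $|\alpha|<1$ restricts only $\gamma$. For $k<N$, the conditional density of $x\in\mathbb R$ is thus proportional to
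$$(\cosh x-\cos w)^{-a-1},\qquad w=\gamma-\psi\notin2\pi\mathbb Z,\quad a=\beta k/2.\tag{15}$$
For $k=N$, the circle $|\alpha|=1$ corresponds to two values of $\gamma$. For each of them,
$$|d\alpha|=\frac{|1-r|\,dx}{2(\cosh x-\cos w)},$$
so (15) holds with $a=0$.

Euler's product formula reads
$$\cosh x-\cos w=(1-\cos w)\prod_{n\in\mathbb Z}\Big(1+\frac{x^2}{(w+2\pi n)^2}\Big).$$
Hence (15) is proportional to $\mathbb Ee^{-x^2\Xi}$, where $\Xi=\sum_n\Gamma_n/(w+2\pi n)^2$ and the $\Gamma_n$ are independent Gamma$(a+1)$ variables. Since $0<\Xi<\infty$ almost surely, this is a mixture of centred Gaussian densities. The first assertion follows.

*The variance.* The $x_k$ are centred and orthogonal. Expanding the logarithm gives
$$\mathbb Ex_k^2=\sum_{n\ge1}\frac{\mathbb E|\alpha_k|^{2n}}{2n^2}\,\mathbb E|r_k^n-1|^2 .$$
This is $O(1)$ for $k=N$. For $k<N$ it equals
$$\frac2{\beta k}\big(1-\operatorname{Re}\mathbb Er_k\big)+O(k^{-2}).$$

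By symmetry we may assume $0<\theta-\theta'\le\pi$. The difference $\psi_k$ of the two Prüfer phases is nonnegative. Its mean is $k(\theta-\theta')$, because $\mathbb E\log P_k=0$. Since $r_k=e^{i\psi_k}$,
$$1-\operatorname{Re}\mathbb Er_k\le\mathbb E\psi_k\le\pi k\delta/2.$$
So the indices $k\le1/\delta$ contribute $O(1)$ to $\mathbb EX^2$.

For $k>1/\delta$, Proposition 4(b) gives $|\mathbb Er_k|=|v_k(0,(1,-1))|\le C(k\delta)^{-\varepsilon_0}$. These indices contribute at most $\frac2\beta\log(1+N\delta)+C$.

*Conclusion.* Let $\Sigma$ be the random variance in the mixture. By Jensen's inequality,
$$\mathbb Ee^{i\tau X}=\mathbb Ee^{-\tau^2\Sigma/2}\ge e^{-\tau^2\mathbb EX^2/2}\ge c\,(1+N\delta)^{-\tau^2/\beta}.$$
This is (14). ∎

**End of the proof of Theorem 2.** The expectation of any nontrivial character of $\mathbb T^p$ has modulus at most twice the total variation distance to the uniform law. The character $e(y_1)$ gives $|c_N|\ge cN^{-\kappa}$. For a closest pair $z_j,z_l$, the character $e(y_j-y_l)$ gives at least $c(1+N\delta)^{-2\kappa}$, by (14). Together with Section 5, this proves the theorem. ∎

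## 7. Proof of Theorem 3

Let
$$s_N=\frac1{2\pi}\int_0^{2\pi}\big(1+N|1-e^{i\theta}|\big)^{-2\kappa}\,d\theta.$$
Since $2\kappa=\tau^2/\beta$, the quantity $s_N$ has the order stated in each of the three cases.

*Upper bound.* Let $g=(\mathbf 1_I-|I|)\circ\Pi$ on $\mathbb T^2$. Then
$$\nu_N(I)-|I|=\frac1{2\pi}\int_0^{2\pi}g(V_N(\theta))\,d\theta.$$
As in (13), $\hat g(0,m)=0$ for all $m$. Apply Proposition 7 to $g\otimes g$, with $p=2$ and $A\ge2\kappa+1$. Only frequencies with $h_1h_2\ne0$ contribute, so Proposition 4(b) gives
$$\big|\mathbb E\,g(V_N(\theta))\,g(V_N(\theta'))\big|\le C\big(1+N|e^{i\theta}-e^{i\theta'}|\big)^{-2\kappa}.\tag{16}$$
Integrating over $\theta$ and $\theta'$ gives $\mathbb E(\nu_N(I)-|I|)^2\le Cs_N$, uniformly in $I$.

*Lower bound.* Integrating (14) gives $\mathbb E|\int e(y)\,d\nu_N(y)|^2\ge cs_N$. On the other hand,
$$\int e(y)\,d\nu_N(y)=-2\pi i\int_0^1e(y)\big(\nu_N([0,y])-y\big)\,dy .$$
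By the Cauchy–Schwarz inequality, $\sup_y\mathbb E(\nu_N([0,y])-y)^2\ge cs_N$.

*The limit for $\beta>\tau^2$.* Put $\hat I=\int_Ie(-y)\,dy$ and
$$Z_N(s)=\frac1{2\pi}\int_0^{2\pi}\frac{|P_N(e^{i\theta})|^s}{\mathbb E|P_N(1)|^s}\,d\theta .$$
Let $g_1=g-2\operatorname{Re}\big(\hat I\phi_0(\tau)e(y)\big)$. By (13), $\hat g_1(h,m)=0$ if $h=0$ or if $(h,m)=(\pm1,0)$.

Every frequency of $g_1\otimes g_1$ therefore has either $|h|^2\ge5$, or $|h|^2=2$ and $m\ne0$. By Proposition 4(b), the bound (16) holds for $g_1$ with $2\kappa$ replaced by $2\kappa+\min(3\kappa,\varepsilon_0)$. Since $2\kappa<1$, integration gives
$$\mathbb E\Big(\nu_N(I)-|I|-2\operatorname{Re}\big(\hat I\,c_NZ_N(i\tau)\big)\Big)^2=o(N^{-2\kappa}).\tag{17}$$

It remains to find the limit of $Z_N(i\tau)$. We use two results from Lambert and Najnudel [LN, §§1.1–1.2].

1. Almost surely, $\log P_N$ converges locally uniformly in the open disc to a centred Gaussian analytic function $\varphi$, and
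$$\operatorname{Cov}\big(\operatorname{Re}\varphi(z),\operatorname{Re}\varphi(w)\big)=-\beta^{-1}\log|1-z\bar w|.$$

2. Define
$$Z^{(r)}(s)=\frac1{2\pi}\int_0^{2\pi}\frac{e^{s\operatorname{Re}\varphi(re^{i\theta})}}{\mathbb Ee^{s\operatorname{Re}\varphi(r)}}\,d\theta .$$
For real $0<s<\sqrt{2\beta}$, the limit $Z(s)=\lim_{r\uparrow1}Z^{(r)}(s)$ exists in probability, and
$$Z_N(s)=\mathbb E\big[Z(s)\mid\alpha_1,\dots,\alpha_{N-1}\big].\tag{18}$$

For complex $s$, a Gaussian computation gives
$$\mathbb E\,Z^{(r)}(s)\overline{Z^{(r')}(s)}=\frac1{2\pi}\int_0^{2\pi}|1-rr'e^{i\theta}|^{-|s|^2/\beta}\,d\theta .$$
As $r,r'\uparrow1$, this converges locally uniformly on $|s|^2<\beta$. Hence $Z^{(r)}(s)$ is Cauchy in $L^2$, locally uniformly in $s$. Its limit $Z(s)$ is an analytic $L^2$-valued function on that disc. We define $Z=Z(i\tau)$, the total mass of the imaginary chaos.

The function $Z_N(s)$ is analytic and $L^2$-valued on $\operatorname{Re}s>-\frac12$. Indeed, $\mathbb E|P_N(1)|^{2\operatorname{Re}s}$ is locally bounded there, and the denominator $\prod_{k=1}^{N-1}\phi_k(-is)$ does not vanish.

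By analytic continuation, (18) holds at $s=i\tau$. Since $Z$ is a function of $(\alpha_k)_{k\ge1}$, martingale convergence gives $Z_N(i\tau)\to Z$ in $L^2$. Together with (17) and (3), this proves Theorem 3. ∎
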